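\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1:}\ }

\begin{document}

\begin{center}
{\bf\Large A Geometric Criterion for Compact Embedding\\ of Degenerate Sobolev Spaces}\footnote{Mathematics Subject Classification: 46E35, 46B50, 35H20, 53C17.

Key words and phrases: compact embedding, degenerate quadratic forms, subunit balls, infinite type.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

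{\footnotesize\noindent{\bf Abstract:} Let $Q$ be an arbitrary smooth nonnegative quadratic form on an open subset of $\R^n$. For $p>1+(n-1)(n-2)/2$ we prove that the Rellich--Kondrachov theorem holds in the Sobolev space of exponent $p$ defined by $Q$ if and only if every subunit ball contains a Euclidean ball about its center, and if and only if $Q$ has no characteristic submanifold. No Poincar\'e inequality, Sobolev inequality, doubling condition or finite type condition is assumed. The exponent is optimal for every $n\ge3$. For a class of forms that includes all forms of corank at most one, we also give a necessary and sufficient condition for compactness that is valid for every $p>2$.}

\section{The General Theorem}

The purpose of this paper is to determine from the geometry of a degenerate quadratic form whether its Sobolev space embeds compactly into $L^p$. Chua, Rodney and Wheeden \cite{CRW} obtain such embeddings from a Poincar\'e inequality on small balls and a geometric doubling property. For the subunit balls of a form that degenerates to infinite order, these hypotheses are hard to verify and may be false.

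The model for a geometric answer is the theorem of Fefferman and Phong \cite{FP}: a smooth form is subelliptic exactly when, locally, each small subunit ball of radius $r$ contains the concentric Euclidean ball of radius $cr^\beta$ for some $c,\beta>0$. Compactness is the qualitative counterpart of subellipticity. The qualitative counterpart of the Fefferman--Phong condition is that each subunit ball contain \emph{some} concentric Euclidean ball, which is one of the standing assumptions in \cite[\S3.1]{CRW}. We show that the two qualitative properties are equivalent when $p$ exceeds
\[
p_n=1+\frac{(n-1)(n-2)}{2}.
\]
Thus $p_2=1$, $p_3=2$ and $p_4=4$. The present section contains the proof. Section 2 shows that for $n\ge3$ the equivalence fails for every $p\le p_n$. Section 3 gives a potential-theoretic criterion that reaches down to $p>2$.

We first fix notation. Throughout, $\Omega\subset\R^n$ is open, $n\ge2$, and $Q(x)$ is a nonnegative symmetric $n\times n$ matrix with entries in $C^\infty(\Omega)$. We write $|E|$ for Lebesgue measure and put
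\[
\|f\|_{Q,p}=\|f\|_{p}+\|\sqrt Q\,\nabla f\|_{p}.
\]
As in \cite{SW,CRW}, $W^{1,p}(\Omega,Q)$ is the completion in this norm of the locally Lipschitz functions for which it is finite. A Lipschitz curve $\gamma$ is \emph{subunit} if $|\gamma'\cdot\xi|\le|\sqrt{Q(\gamma)}\,\xi|$ a.e.\ for all $\xi$. The infimum of the times needed to join $x$ to $x'$ by a subunit curve is $d(x,x')\in[0,\infty]$, and $B_r(x)=\{x':d(x,x')<r\}$.

The columns of $Q$ define vector fields $X_j=\sum_iQ_{ij}\partial_i$, and locally $|X_jf|\le C|\sqrt Q\nabla f|$. We let $\Sigma$ be the closed subset of $\Omega$ where the $X_j$ and their iterated commutators fail to span $\R^n$. A \emph{word} is a composition of flows $\Phi=e^{s_lX_{j_l}}\cdots e^{s_1X_{j_1}}$, and its \emph{length} is $\sum|s_i|$.

\begin{defn}
The form $Q$ has the \emph{Rellich property of order $p$} if for every compact $K\subset\Omega$, the set of Lipschitz functions $f$ with $\supp f\subset K$ and $\|f\|_{Q,p}\le1$ is precompact in $L^p$.
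\end{defn}

By density and multiplication by cutoff functions, this means that the natural map $W^{1,p}(\Omega,Q)\to L^p(\Omega')$ is compact for every open $\Omega'\Subset\Omega$. The property is unchanged if $Q$ is replaced by a measurable form that is locally comparable to it.

\begin{defn}
A nonempty smooth embedded submanifold $N\subset\Omega$, not necessarily closed and possibly a point, is \emph{characteristic} if $\dim N<n$ and every $X_j$ is tangent to $N$. Equivalently, $\dim N<n$ and $Q(x)\xi=0$ whenever $\xi$ is normal to $N$ at $x$.
\end{defn}

\begin{thm}\label{main}
Let $p_n<p<\infty$. The following are equivalent:

\noindent (i) $Q$ has the Rellich property of order $p$;

\noindent (ii) $Q$ has no characteristic submanifold;

\noindent (iii) for every $x\in\Omega$ and $r>0$, $B_r(x)$ contains a Euclidean ball centered at $x$.
\end{thm}

The substance of the theorem is the implication (ii)$\Rightarrow$(i). Nothing is assumed about $\Sigma$, which may be a Cantor-like set of positive measure. A failure of compactness produces a measure on $\Sigma$ that is almost invariant under short words. We will show that the support of such a measure contains a characteristic submanifold. Morrey's inequality on the leaves of a foliation would give this, but there is no foliation to start with, and the leaf has to be built one scale at a time.

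We begin with the elementary implications, which are valid for all $p\ge1$.

\pf{Proof that (i)$\Rightarrow$(ii) and (ii)$\Leftrightarrow$(iii)} Let $N$ be characteristic, given by $t=0$ in local coordinates $(y,t)\in\R^k\times\R^{n-k}$. The smooth functions $|\sqrt Q\nabla t_l|^2$ are nonnegative and vanish on $N$, so $|\sqrt Q\nabla t_l|\le C|t|$. If $\eta\ne0$ is a smooth function supported in the chart, the functions $\delta^{-(n-k)/p}\eta(y,t/\delta)$ are bounded in $\|\cdot\|_{Q,p}$ as $\delta\to0$. They tend to $0$ a.e.\ but not in $L^p$, so (i) fails. Also $|t'|\le C|t|$ along subunit curves. Hence small balls centered on $N$ lie in $N$, and (iii) fails.

Now assume (ii). We use a standard argument of Krener \cite{K}. Fix $x$ and a small $r$. Among all the maps $s\mapsto e^{s_lX_{j_l}}\cdots e^{s_1X_{j_1}}x$, $\sum|s_i|<r$, choose a map and a point $s^0$ at which the rank is maximal. The image $N$ of a small neighborhood of $s^0$ is a submanifold. Each $X_j$ is tangent to $N$, since otherwise one more flow would raise the rank. By (ii), $N$ is open. The inverse of the word with parameters $s^0$ maps $N$ onto a neighborhood of $x$ contained in $B_{Cr}(x)$. \qed

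\medskip
For the rest of the proof, let $1<p<\infty$ and suppose that (i) fails.

\begin{lemma}\label{measure}
There are Lipschitz functions $f_l$, supported in a fixed compact set, such that $\|f_l\|_p=1$, $\sup_l\|f_l\|_{Q,p}<\infty$, and $|f_l|^pdx$ converges weakly to a probability measure $\nu$ supported in $\Sigma$. If $\eta$ is smooth and $\nu_\eta=|\eta|^p\nu$, then
\begin{equation}\label{inv}
\nu_\eta(\Phi^{-1}O)\le 2^p\nu_\eta(O)+C_\eta\,\ell^p
\end{equation}
for every open set $O$ and every word $\Phi$ of sufficiently small length $\ell$.
\end{lemma}

\pf{Proof} Take a sequence with supports in a compact set $K$ that is bounded in $\|\cdot\|_{Q,p}$ and whose terms are at mutual $L^p$ distance at least $c>0$. By the $L^p$ subelliptic estimate of Rothschild and Stein \cite{RS}, every point outside $\Sigma$ has a neighborhood on which the sequence is bounded in a Sobolev space of positive order. A subsequence therefore converges in $L^p_{loc}(\Omega\setminus\Sigma)$. Normalize its consecutive differences and pass to a further subsequence. This gives $f_l$ and $\nu$.

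From now on we multiply the $X_j$ by a cutoff function equal to $1$ near $K$, so that all flows are defined on $\R^n$. Integration along the flows gives $\|f\circ\Phi-f\|_p\le C\ell\|f\|_{Q,p}$, and the Jacobians of $\Phi$ and $\Phi^{-1}$ are at most $2$ for small $\ell$. Hence for continuous $\phi$ with $0\le\phi\le1$,
\[
\int(\phi\circ\Phi)|f|^p\le2^p\int\phi|f|^p+C\ell^p\|f\|_{Q,p}^p .
\]
Take $f=\eta f_l$, let $l\to\infty$, and then let $\phi$ increase to $\chi_O$. \qed

\medskip
Put $F=\supp\nu$ and $\rho(z)=\dist(z,F)$, the Euclidean distance. We next describe the commutators at a suitable point of $F$.

\begin{lemma}\label{frame}
There are a point $x_0\in F$, a neighborhood $U$ of $x_0$, and commutators $Y_1,\dots,Y_k$ of the $X_j$, of lengths $w_1\le\dots\le w_k$, with the following properties. We have $0\le k\le n-1$, the $Y_l$ are independent on $U$, and at each point of $F\cap U$ they span all commutators of the $X_j$. On $U$,
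\begin{equation}\label{struct}
[Y_i,Y_j]=\sum_{w_l\le w_i+w_j}c_{ij}^lY_l+R_{ij},
\end{equation}
where the $c_{ij}^l$ are smooth and the smooth vector fields $R_{ij}$ vanish on $F$. The formula
\[
[e_i,e_j]=\sum_{w_l=w_i+w_j}c_{ij}^l(x_0)e_l
\]
makes $\R^k$ a graded Lie algebra generated by the $e_l$ with $w_l=1$. Finally, $D=\sum_lw_l\le p_n$.
\end{lemma}

\pf{Proof} Let $d_w(x)$ be the dimension of the span at $x$ of the commutators of length at most $w$. Each $d_w$ is lower semicontinuous. Let $k$ be the largest value taken on $F$ by any $d_w$, and suppose $d_s$ takes it. Since $F\subset\Sigma$, we have $k<n$. Choose $x_0$ to maximize $d_1+\dots+d_s$ on the relatively open set $F\cap\{d_s=k\}$. Then all the $d_w$ are constant on $F\cap U$ for some neighborhood $U$ of $x_0$. Choose the $Y_l$ so that for each $w$, those with $w_l\le w$ form a basis at $x_0$ for the commutators of length at most $w$, and shrink $U$.

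Let $\mathcal D_w$ consist of the fields $\sum_{w_l\le w}\phi_lY_l+R$ on $U$, with $\phi_l$ and $R$ smooth and $R=0$ on $F$. Orthogonal projection onto the span of these $Y_l$ shows that every commutator of length $w$ belongs to $\mathcal D_w$. This gives \eqref{struct}.

If a smooth function $\phi$ vanishes on $F\cap U$, then so does $X_j\phi$. Otherwise some point of $F$ has a neighborhood $V$ such that $e^{sX_j}$ maps $V\cap F$ into the complement of $F$ for all small $s\ne0$. Then \eqref{inv} gives $\nu(V)\le C|s|^p\to0$, which is impossible. It follows that the bracket of an element of $\mathcal D_w$ with a field vanishing on $F$ also vanishes on $F$. Hence $[\mathcal D_a,\mathcal D_b]\subset\mathcal D_{a+b}$.

For $V\in\mathcal D_a$, put $\sigma_aV=\sum_{w_l=a}\phi_l(x_0)e_l$. If $V'\in\mathcal D_b$, the terms of $[V,V']$ in which a coefficient is differentiated lie in $\mathcal D_{\max(a,b)}$. Therefore $\sigma_{a+b}[V,V']=[\sigma_aV,\sigma_bV']$. This gives antisymmetry and the Jacobi identity. It also shows that $e_l=\sigma_{w_l}Y_l$ is a bracket of $w_l$ elements of weight one. Consequently no weight is skipped, and $w_1=w_2=1$ if $k\ge2$. Thus $w_l\le l-1$ for $l\ge2$, and $D\le1+k(k-1)/2\le p_n$. \qed

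\medskip
If $k=0$, then $\{x_0\}$ is characteristic. Assume $k\ge1$. Let $\G$ be the stratified group with the above Lie algebra, identified with $\R^k$ by exponential coordinates. Lebesgue measure is Haar measure on $\G$, and inversion is $y\mapsto-y$. The boxes
\[
P_\tau=\{y:|y_l|\le\tau^{w_l}\text{ for all }l\}
\]
are convex and have measure $2^k\tau^D$. The left invariant Maurer--Cartan form of $\G$ is the invertible matrix $A(y)=(1-e^{-\operatorname{ad}y})/\operatorname{ad}y$. Thus a path $\gamma$ in $\G$ and all its left translates have the same control $A(\gamma)\gamma'$.

As in \cite{NSW}, we use the exponential maps
\[
E_{x,r}(y)=\exp\Big(\sum_ly_lY_l^r\Big)x,\qquad Y^r_l=r^{w_l}Y_l .
\]
The image of a box is our candidate for a leaf through $x$. Its distance from lying in $F$ is measured by the continuous function
\[
e(x,r)=\max_{y\in P_1}\rho(E_{x,r}(y)).
\]
Note that $e(x,\tau r)=\max_{P_\tau}\rho\circ E_{x,r}$. In the next lemmas, ``$(x,r)$ near $(x_0,0)$'' includes the requirement $r>0$.

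\begin{lemma}\label{shadow}
Fix $\Lambda\ge1$. For $(x,r)$ near $(x_0,0)$ there are invertible matrices $A_{x,r}(y)$, smooth in $y\in P_\Lambda$ and tending uniformly to $A(y)$ as $(x,r)\to(x_0,0)$, such that for $1\le\tau\le\Lambda$ and $y\in P_\tau$,
\begin{equation}\label{dE}
\Big|dE_{x,r}(y)v-\sum_l(A_{x,r}(y)v)_l\,Y_l^r(E_{x,r}(y))\Big|\le Cr\,e(x,\tau r)\,|v| .
\end{equation}
Let $\gamma$ be a Lipschitz path in $P_\tau$ of length at most $T$ starting at $0$. Put $u=A_{x,r}(\gamma)\gamma'$, and let $z$ solve $z'=\sum u_lY_l^r(z)$ starting at $x$. Then
\begin{equation}\label{sh}
|z-E_{x,r}(\gamma)|\le C_T\,r\,e(x,\tau r).
\end{equation}
The constants may depend on $\Lambda$ but not on $x$ or $r$.
\end{lemma}

\pf{Proof} Put $V=\sum y_iY_i^r$ and $\zeta(s)=E_{x,r}(sy)$ for $0\le s\le1$. The vector $J(s)=s\,dE_{x,r}(sy)v$ solves
\[
J'=dV(\zeta)J+\sum v_lY_l^r(\zeta),\qquad J(0)=0 .
\]
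Let $a(s)\in\R^k$ solve
\[
a_l'=v_l-\sum_{i,j}r^{w_i+w_j-w_l}c_{ij}^l(\zeta)\,y_ia_j,\qquad a(0)=0,
\]
where $c_{ij}^l=0$ if $w_l>w_i+w_j$. Define $A_{x,r}(y)v=a(1)$. As $(x,r)\to(x_0,0)$, this equation converges uniformly to $a'=v-[y,a]$, whose solution has $a(1)=A(y)v$.

By \eqref{struct}, the vector $\tilde J=\sum a_jY_j^r(\zeta)$ satisfies
\[
\tilde J'=dV(\zeta)\tilde J+\sum v_lY_l^r(\zeta)+\sum_{i,j}r^{w_i+w_j}y_ia_jR_{ij}(\zeta).
\]
Since $sy\in P_\tau$, we have $|R_{ij}(\zeta)|\le C\rho(\zeta)\le Ce(x,\tau r)$. Gronwall's inequality for $J-\tilde J$ gives \eqref{dE}. By \eqref{dE}, $E_{x,r}(\gamma)$ solves the equation for $z$ up to an error of size $Cr\,e(x,\tau r)|\gamma'|$. A second use of Gronwall's inequality gives \eqref{sh}. \qed

\medskip
We need to cover a large box by unit boxes without leaving the large box. To reach the exponent $D$, the constant $C_0$ in the next lemma has to be independent of $\Lambda$.

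\begin{lemma}\label{cover}
There is $C_0=C_0(\G)$ with the following property. For each $\Lambda\ge1$ there are $T<\infty$ and interior points $b_1,\dots,b_M$ of $P_\Lambda$, with $M\le C_0\Lambda^D$, such that every interior point of $P_\Lambda$ can be joined to some $b_i$ by a polygonal path of length at most $T$ in $P_\Lambda\cap b_iP_{1/2}$.
\end{lemma}

\pf{Proof} Choose $c$ with $P_cP_c\subset P_{1/4}$. A maximal disjoint family of left translates of a smaller box, centered in $P_\Lambda$, shows that $P_\Lambda$ is covered by at most $C\Lambda^D$ open sets $aP_c^\circ$. Each intersection $aP_c^\circ\cap P_\Lambda^\circ$ is defined by $4k$ strict polynomial inequalities, whose degrees depend only on $\G$. The number of its connected components is therefore bounded by a constant depending only on $\G$ \cite{W}. Choose one point $b_i$ in each component of each intersection. That component lies in $b_iP_{1/4}$.

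Choose $\eta>0$ so that for each $i$, the closed Euclidean $\eta$-neighborhood of $b_iP_{1/4}$ lies in $b_iP_{1/2}$. Given $y$ in the component of $b_i$, take a chain of points of this component from $b_i$ to $y$, with steps at most $\eta$ and as few points as possible. Nonconsecutive points of the chain are more than $\eta$ apart, so their number is bounded independently of $y$. The polygon through these points lies in $b_iP_{1/2}$, and it lies in $P_\Lambda$ by convexity. \qed

\medskip
The next lemma is the main step. It passes from scale $r$ to scale $\Lambda r$ with almost no loss.

\begin{lemma}\label{key}
For each $\Lambda\ge1$ there are a constant $C$ and words $\Phi_1^r,\dots,\Phi_M^r$ of length at most $Cr$, independent of $x$, such that $M\le C_0\Lambda^D$ and
\begin{equation}\label{rec}
e(x,\Lambda r)\le(1+Cr)\max_{1\le i\le M}e(\Phi_i^rx,r)
\end{equation}
for all $(x,r)$ near $(x_0,0)$.
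\end{lemma}

\pf{Proof} Take the $b_i$ from Lemma \ref{cover}. By Chow's theorem in the connected open set $P_\Lambda^\circ\subset\G$, there is a path in $P_\Lambda^\circ$ from $0$ to $b_i$ whose control $u_i$ is piecewise constant with values $\pm e_l$, $w_l=1$. The fields $Y_l$ with $w_l=1$ are among the $X_j$. Hence the endpoint map of $z'=\sum(u_i)_lY_l^r(z)$ is a word $\Phi_i^r$ of length at most $Cr$. Put $x_i=\Phi_i^rx$ and $H=e(x,\Lambda r)$.

Let $\gamma_i$ solve $A_{x,r}(\gamma_i)\gamma_i'=u_i$ starting at $0$. As $(x,r)\to(x_0,0)$, it converges uniformly to the path just chosen. So it stays in $P_\Lambda^\circ$, and its endpoint $b_i'$ tends to $b_i$.

Now let $y\in P_\Lambda^\circ$, and choose $i$ as in Lemma \ref{cover}. Let $\gamma$ be the segment from $b_i'$ to $b_i$ followed by the polygon from $b_i$ to $y$. For $(x,r)$ near $(x_0,0)$, uniformly in $y$, the path $\gamma$ lies in $P_\Lambda\cap b_iP_{1/2}$ and has length at most $T+1$. Put $u=A_{x,r}(\gamma)\gamma'$, and let $z^*$ be the endpoint of the solution of $z'=\sum u_lY_l^r(z)$ starting at $x_i$. We locate $z^*$ in two ways.

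First apply \eqref{sh} at $x$, with $\tau=\Lambda$, to $\gamma_i$ followed by $\gamma$. This gives
\begin{equation}\label{one}
|z^*-E_{x,r}(y)|\le CrH .
\end{equation}

Next let $\hat\gamma$ solve $A_{x_i,r}(\hat\gamma)\hat\gamma'=u$ starting at $0$. The translate $\bar\gamma=b_i^{-1}\gamma$ lies in $P_{1/2}$ and satisfies $A(\bar\gamma)\bar\gamma'=A(\gamma)\gamma'$. As $(x,r)\to(x_0,0)$, the initial point of $\bar\gamma$ tends to $0$, the matrices $A_{x_i,r}$ tend uniformly to $A$, and $u-A(\gamma)\gamma'\to0$ in $L^1$, all uniformly in $y$. Gronwall's inequality shows that $\hat\gamma-\bar\gamma\to0$ uniformly. Hence $\hat\gamma$ stays in $P_1$ and has bounded length. Apply \eqref{sh} at $x_i$, with $\tau=1$, to obtain
\begin{equation}\label{two}
\rho(z^*)\le(1+Cr)\,e(x_i,r).
\end{equation}

Combining \eqref{one} and \eqref{two} and taking the supremum over $y$, we find
\[
H\le(1+Cr)\max_ie(x_i,r)+CrH .
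\]
For small $r$ the last term can be absorbed. \qed

\pf{Proof that (ii)$\Rightarrow$(i)} We continue to suppose that (i) fails, and we construct a characteristic submanifold. The only property of $p$ that we use is $p>\max(1,D)$.

Fix $\Lambda>1$ so large that $2^pC_0\Lambda^D\le\Lambda^p/2$. Let \eqref{rec} hold for small $r$ and for $x$ in a neighborhood $V$ of $x_0$. Choose $\eta\in C_0^\infty(V)$ with $\eta(x_0)=1$, so that $\nu_\eta\ne0$. For small $r_0$ and any $\delta>0$, put
\[
r_j=\Lambda^{-j}r_0,\qquad \delta_j=\delta\prod_{i=1}^j(1+Cr_i)^{-1},\qquad Z_j=\{x:e(x,r_j)>\delta_j\},
\]
where $C$ is the constant in \eqref{rec}. The sets $Z_j$ are open, and \eqref{rec} gives
\[
V\cap Z_j\subset\bigcup_{i=1}^M(\Phi_i^{r_{j+1}})^{-1}Z_{j+1}.
\]
By \eqref{inv} and the choice of $\Lambda$, the numbers $m_j=r_j^{-p}\nu_\eta(Z_j)$ satisfy
\[
m_j\le\tfrac12m_{j+1}+C',
\]
with $C'$ independent of $j$, $\delta$ and $r_0$. The $\delta_j$ are bounded below by a positive number, while $e(x,r)\le Cr$ for $x\in F$. Hence $m_j=0$ for large $j$, and therefore $m_0\le2C'$. Letting $\delta\to0$ gives
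\[
\nu_\eta\{x:e(x,r_0)>0\}\le2C'r_0^p .
\]
For small $r_0$, this is less than the total mass of $\nu_\eta$. So $e(x,r_0)=0$ for some $x\in V$.

For this $x$, the map $E_{x,r_0}$ takes $P_1$ into $F$. By \eqref{dE}, it is an immersion whose tangent spaces are spanned by $Y_1,\dots,Y_k$. On $F\cap U$ this span contains every $X_j$. The image of a small neighborhood of $0$ is thus a characteristic submanifold, and Theorem \ref{main} is proved. \qed

\medskip
The proof gives a larger range of exponents when more is known about $Q$. The second case below includes $p=2$ in every dimension.

\begin{corollary}\label{cor}
Conditions (i)--(iii) of Theorem \ref{main} are also equivalent in each of the following cases:

\noindent (a) $n-1<p<\infty$, and $Q$ has rank at least $n-1$ everywhere;

\noindent (b) $1<p<\infty$, and $\Sigma$ meets each smooth two-dimensional surface in a set of area zero.
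\end{corollary}

\pf{Proof} In case (a), $k=n-1$ and all $w_l=1$, so $D=n-1$. In case (b), we show that $k\le1$, so that $D\le1$. If $k\ge2$, then $\Phi_s=e^{s_2Y_2}e^{s_1Y_1}$ is a word, and $s\mapsto\Phi_sx$ is an embedding for small $s$ and $x$ near $x_0$. By \eqref{inv}, $\nu\{x:\Phi_sx\notin F\}\le C|s|^p$. Fubini's theorem gives a point $x$ near $x_0$ such that $\Phi_sx\in F\subset\Sigma$ for a set of small $s$ of positive area. This contradicts the hypothesis. \qed

\medskip
Sufficient conditions for compactness in terms of Poincar\'e inequalities are given in \cite{FSSC,HK,CRW}, and more recently in \cite{MR,C,BK}. The closest predecessor of Theorem \ref{main} is the work of Dall'Ara \cite{D} on sums of squares with $p=2$. He shows that characteristic submanifolds are the only obstruction to compactness when the vector fields are tame in the sense of o-minimal geometry and satisfy H\"ormander's condition on a dense set.

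The same question arises for the complex tangential form on the boundary of a smooth bounded pseudoconvex domain in $\mathbb C^2$. There the characteristic submanifolds are the complex curves in the boundary. Matheos \cite{M} proved that the Rellich property of order $2$ is equivalent to compactness in the $\bar\partial$-Neumann problem, and that it can fail in the absence of such curves; see \cite{CF}. Theorem \ref{main} shows that such curves are the only obstruction for every $p>2$.

As for methods, the group $\G$ is the familiar nilpotent approximation (cf.\ \cite{RS}), here formed only modulo vector fields that vanish on $F$. The recursion for $m_j$ is a form of Kolmogorov's chaining argument.

\section{Examples at and below the Critical Exponent}

We now show that $p_n$ is optimal. Below $p_n$, even a quantitative form of condition (iii) does not help unless it is as strong as the H\"older condition of Fefferman and Phong. The examples adapt to a filiform group the Swiss cheese constructions of Sibony \cite{S} and Matheos \cite{M}.

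\begin{thm}\label{sharp}
Let $n\ge3$.

\noindent (a) There is a smooth form $Q$ on $\R^n$ that satisfies (ii) and (iii) of Theorem \ref{main} but has the Rellich property of order $p$ for no $p\in[1,p_n]$.

\noindent (b) Let $1\le p<p_n$. Let $\omega$ be a nondecreasing function on $(0,\infty)$ such that $\delta^{-\epsilon}\omega(\delta)\to\infty$ as $\delta\to0$, for every $\epsilon>0$. Then there is a smooth form $Q$ on $\R^n$ that fails the Rellich property of order $p$, although $d(x,x')\le C_K\,\omega(|x-x'|)$ on every compact set $K$.
\end{thm}

\pf{Proof} Write $x=(y,t)\in\R^{n-1}\times\R$, and let
\[
Z_1=\partial_{y_1},\qquad Z_2=\sum_{l=2}^{n-1}\frac{y_1^{l-2}}{(l-2)!}\,\partial_{y_l}.
\]
These are left invariant generators of a stratified group structure on $\R^{n-1}$, with weights $1,1,2,\dots,n-2$. The homogeneous dimension is $p_n$. Let $d_0$ be the control distance of this group and $\|\cdot\|$ a homogeneous norm that is smooth off the origin. We define $Q$ by
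\[
|\sqrt Q\nabla f|^2=|Z_1f|^2+|Z_2f|^2+\phi(y)^2|\partial_tf|^2,
\]
with a smooth $\phi\ge0$ to be chosen. Fix a nonzero $\eta\in C_0^\infty(\R^n)$.

Suppose there are Lipschitz functions $v_j(y)$, with $0\le v_j\le1$, such that each point of $\{\phi>0\}$ lies in some set $\{v_j=1\}$ and
\begin{equation}\label{cap}
\sum_j\int_{\supp\eta}\big(v_j^p+|Z_1v_j|^p+|Z_2v_j|^p\big)\,dy\,dt
\end{equation}
is sufficiently small. Put $g_J=(1-\max_{j\le J}v_j)\eta$. The norms $\|g_J\|_{Q,p}$ are bounded, and $g_J$ converges in $L^p$ to a nonzero function $g$ with $\phi g=0$. For each $N$, choose $J(N)\ge N$ with $N\|\phi g_{J(N)}\|_p\le1$. The functions $g_{J(N)}\sin Nt$ are bounded in $\|\cdot\|_{Q,p}$ and tend to $0$ weakly but not in $L^p$. So the Rellich property of order $p$ fails.

(a) Let $\{a_j\}$ be dense in $\R^{n-1}$. Since $p_n>1$ is the homogeneous dimension, logarithmic cutoff functions of $\|a_j^{-1}y\|$ provide functions $v_j$, equal to $1$ near $a_j$, for which \eqref{cap} with $p=p_n$ is as small as we wish. Choose $\phi$ to be positive exactly on the union of the interiors of the sets $\{v_j=1\}$. The sequence just constructed then works for all $p\le p_n$, by H\"older's inequality. A characteristic submanifold would be tangent to all commutators of $Z_1$ and $Z_2$, so it would be locally an open subset of a hyperplane $t=t_0$. This is impossible because $\{\phi>0\}$ is dense. Hence (ii) holds, and so does (iii).

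(b) For $j\ge j_0$, let $\mathcal N_j$ be a maximal $2^{-j}$-separated set for $d_0$. A bounded set contains at most $C2^{jp_n}$ of its points. Fix $A>1$ with $A(p_n-p)>p_n$. For $a\in\mathcal N_j$, let $\phi_{j,a}\geq0$ be a translated and dilated copy of a fixed bump function, equal to $1$ at $a$ and supported in the $d_0$-ball of radius $2^{-Aj}$ about $a$. Put
\[
\phi=\sum_{j\ge j_0}2^{-jN_j}\sum_{a\in\mathcal N_j}\phi_{j,a},
\]
where $N_j$ is a nondecreasing sequence tending to $\infty$. Then $\phi$ is smooth. Cutoff functions for these balls make \eqref{cap} at most $C\sum_{j\ge j_0}2^{jp_n-Aj(p_n-p)}$, which is small for large $j_0$.

Put $\delta_j=2^{-j(N_j+1)}$. By the hypothesis on $\omega$, we can let $N_j$ grow so slowly that $\omega(\delta_j)\ge2^{-j}$ for large $j$. Suppose $\delta_{j+1}<|t-t'|\le\delta_j$. Starting at $(y,t)$, move to a nearest point of $\mathcal N_j$, move in the $t$ direction, and return. This shows that for large $j$,
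\[
d((y,t),(y,t'))\le3\cdot2^{-j}\le6\,\omega(|t-t'|).
\]
Since $d_0$ is locally H\"older continuous, the estimate for $d$ follows. \qed

\begin{remark}
If the filiform group is replaced by the abelian group $\R^{n-1}$, the same construction shows that the exponent $n-1$ in Corollary \ref{cor}(a) is optimal for $n\ge3$.
\end{remark}

\section{A Criterion for $p>2$}

In the examples of Section 2, the set $\Sigma$ contains no leaf but does support a nonzero Sobolev function. We now show that for $p>2$ and a large class of forms, compactness is decided by the potential theory of $\Sigma$.

\begin{defn}
The set $\Sigma$ is \emph{$p$-thin} if for every compact $K\subset\Sigma$ and every $\epsilon>0$, there is an open set $U$ with $K\subset U\subset\Omega$ such that $\|f\|_p\le\epsilon\|\sqrt Q\nabla f\|_p$ for all Lipschitz $f$ with compact support in $U$.
\end{defn}

We will use the condition
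\begin{equation}\label{H}
[X_i,X_j](x)\in\operatorname{range}Q(x)\quad\text{for all $i,j$ and a.e. }x\in\Sigma .
\end{equation}
It holds at each point of $\Sigma$ where $Q$ has rank $n-1$, since otherwise the commutators would span there. A smooth nonnegative matrix has vanishing first derivatives wherever it vanishes. It follows that \eqref{H} holds for diagonal forms and, by the decomposition \eqref{schur} below, at points where the rank is at most $1$. In particular \eqref{H} holds for every form when $n\le3$.

\begin{thm}\label{thin}
Let $1<p<\infty$. If $\Sigma$ is $p$-thin, then $Q$ has the Rellich property of order $p$. The converse is true if $|\Sigma|=0$. It is also true if $p>2$ and \eqref{H} holds.
\end{thm}

The difficult part is the last statement. From a Sobolev function supported in $\Sigma$, we must produce oscillating functions that are nearly constant along the vector fields. This is possible because for $p>2$, most small loops close up exactly.

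\pf{Proof} Suppose that $\Sigma$ is $p$-thin and the Rellich property fails. Take $f_l$ and $\nu$ from Lemma \ref{measure}, and take $U$ for $K=\supp\nu$ and a given $\epsilon$. If $\eta\in C_0^\infty(U)$ satisfies $0\le\eta\le1$ and equals $1$ near $K$, then
\[
1=\lim\|\eta f_l\|_p\le\epsilon\limsup\|\sqrt Q\nabla f_l\|_p .
\]
This is a contradiction for small $\epsilon$.

Conversely, suppose that the Rellich property holds and $\Sigma$ is not $p$-thin. There are nonnegative Lipschitz functions of $L^p$ norm $1$, bounded in $\|\cdot\|_{Q,p}$, whose supports shrink to a compact subset of $\Sigma$. A subsequence converges in $L^p$ to a nonzero $g\ge0$ with $\supp g\subset\Sigma$, and $X_jg\in L^p$ for all $j$. If $|\Sigma|=0$, this is already a contradiction. Assume from now on that $p>2$ and \eqref{H} holds.

\medskip\noindent{\it Step 1: Localization.} Choose a point of $\supp g$ at which the rank $k$ of $Q$ is largest. Then $k<n$. After permuting the coordinates, write $x=(y,t)\in\R^k\times\R^{n-k}$, so that the upper left $k\times k$ block $q$ of $Q$ is positive definite near this point. Completing the square gives
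\begin{equation}\label{schur}
|\sqrt Q\nabla f|^2=\sum_{i,j\le k}q_{ij}\,Y_if\,Y_jf+|\sqrt S\,\nabla_tf|^2,
\end{equation}
where $S$ is a smooth nonnegative matrix and
\[
Y_i=\sum_{j\le k}(q^{-1})_{ij}X_j=\partial_{y_i}+a_i(y,t)\cdot\nabla_t .
\]
Multiply $g$ by a nonnegative cutoff function supported near the chosen point, and let $K$ be the support of the product, which we still call $g$. We take $g=0$ everywhere off $K$.

By maximality of the rank, $S=0$ on $K$. Hence $|S|\le C\dist(\cdot,K)^2$ near $K$. By \eqref{H}, the commutators $[Y_i,Y_j]$ lie in the span of the $Y_l$ a.e.\ on $K$. They have no $y$ component, so they vanish a.e.\ on $K$. By continuity and the definition of support, they vanish everywhere on $K$. Modify the $a_i$ away from $K$ so that they belong to $C_0^\infty(\R^n)$. Multiply $g$ by a constant so that $|\{g>3\}|>0$, and put $G=\min\{(g-2)_+,1\}$. Then $Y_ig,Y_iG\in L^p$.

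It suffices to find functions $f_N$ that are not precompact in $L^p$ and satisfy
\begin{equation}\label{goal}
|f_N|\le G,\qquad\sup_{N,i}\|Y_if_N\|_p<\infty .
\end{equation}
Indeed, let $f_N^\epsilon$ be the standard mollification at scale $\epsilon$. Friedrichs' commutator lemma bounds $\|Y_if_N^\epsilon\|_p$. Also $\|\sqrt S\nabla_tf_N^\epsilon\|_p\le C\epsilon\|\nabla f_N^\epsilon\|_p\le C$, since $f_N^\epsilon$ is supported within distance $\epsilon$ of $K$. The Rellich property would then make $\{f_N^\epsilon\}$, and hence $\{f_N\}$, precompact. If $k=0$ we can take $f_N=Ge^{iNt_1}$, so assume $k\ge1$.

\medskip\noindent{\it Step 2: Most loops close.} A \emph{loop of size $r$} is a composition $W$ of at most $3k+1$ maps $e^{sY_i}$ with $|s|\le r$, in which the times belonging to each index $i$ add up to $0$. Let
\[
\beta(r)=\sup_W\big|\{x:g(x)>2,\ Wx\ne x\}\big|,
\]
where the supremum is over all loops of size $r$. We claim that
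\begin{equation}\label{carleson}
\sum_{j\ge0}2^{jp}\beta(2^{-j})<\infty .
\end{equation}

Put $\psi=\sum_i|Y_ig|$ and $\mu(r,\lambda)=\sup_{i,\,|s|\le r}|\{|g\circ e^{sY_i}-g|>\lambda\}|$. Integrate $\psi$ along the flow, discard the part where $\psi\le\lambda/2r$, and use Chebyshev's inequality. This gives $\mu(r,\lambda)\le Cr\lambda^{-1}\int_{\psi>\lambda/2r}\psi$. Summing a geometric series, we obtain
\begin{equation}\label{nguyen}
\sum_{j\ge0}2^{jp}\mu(2^{-j},\lambda)\le C\lambda^{-p}\|\psi\|_p^p .
\end{equation}
This is a version along flows of an inequality in \cite{N}.

Let $Y,Y'$ be two of the $Y_i$. For $|a|,|b|\le r\le1$, put
\[
\Delta(x;a,b)=|e^{bY'}e^{aY}x-e^{aY}e^{bY'}x| .
\]
If $x\in K$, then $\Delta(x;a,b)\le Cr^3$, because $[Y,Y'](x)=0$. Let $A=e^{aY/2}$ and $B=e^{bY'/2}$. Four exchanges of adjacent factors turn $BBAA$ into $AABB$, and they show that
\[
\Delta(x;a,b)\le(1+Cr)\sum_{z\in\{x,Ax,Bx,ABx\}}\Delta(z;a/2,b/2).
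\]
Iteration produces a tree with $4^l$ points at depth $l$. They are the images of $x$ under maps with Jacobians bounded above and below. If all points of the tree lie in $K$, then $\Delta(x;a,b)\le C4^l(2^{-l}r)^3$ for every $l$, so $\Delta(x;a,b)=0$.

A point at depth $l$ is obtained from its parent by at most two flows, of time at most $2^{-l}r$. If $g(x)>1$ and each such flow changes $g$ by at most $1/(4l^2)$, then $g>0$ on the whole tree, and the tree lies in $K$. Consequently
\[
\big|\{x:g(x)>1,\ \Delta(x;a,b)\ne0\}\big|\le C\sum_{l\ge1}4^l\mu\big(2^{-l}r,1/(4l^2)\big).
\]

A general loop is reduced to the identity by a bounded number of exchanges of adjacent factors. Each exchange takes place at a point reached from $x$ by at most $3k+1$ flows. It leaves the endpoint unchanged if the corresponding $\Delta$ vanishes there. Therefore
\[
\beta(r)\le C\mu\big(r,1/(3k+1)\big)+C\sum_{l\ge1}4^l\mu\big(2^{-l}r,1/(4l^2)\big).
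\]
By \eqref{nguyen}, the sum in \eqref{carleson} is at most $C+C\sum_l4^l2^{-lp}l^{2p}$. This is finite because $p>2$.

\medskip\noindent{\it Step 3: Averaging over dyadic paths.} For $v\in\R^k$, let $\Gamma_v=e^{v_kY_k}\cdots e^{v_1Y_1}$. This map translates the $y$ coordinate by $v$. Put $r_j=2^{-j}$ and fix a large integer $j_0$. Let $\theta$ be uniformly distributed on $(\R/r_{j_0}\mathbb Z)^k$. For $j\ge j_0$, let $v_j=v_j(\theta)$ be the point of $(-r_j,0]^k$ congruent to $-\theta$ modulo $r_j$. For $J>j_0$ and Borel functions $h$ with $|h|\le1$, define
\[
\Pi_\theta=\Gamma_{v_{j_0}-v_{j_0+1}}\cdots\Gamma_{v_{J-1}-v_J}\Gamma_{v_J},\qquad T_Jh(x)=\mathbb E_\theta\,h(\Pi_\theta x).
\]
We claim that
\begin{equation}\label{diff}
\|(G\,T_Jh)\circ e^{r_JY_i}-G\,T_Jh\|_p\le Cr_J,
\end{equation}
with $C$ independent of $J$ and $h$.

Put $x'=e^{r_JY_i}x$, $\theta'=\theta+r_Je_i$ and $v_j'=v_j(\theta')$. For $j_0\le j\le J$, let $\mathcal A_j$ be the event that $v_j'\ne v_j-r_Je_i$. These events increase with $j$, and $\mathcal A_j$ has probability $r_J/r_j$. For $j_0\le j<J$, consider the relations
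\begin{equation}\label{rel}
\Gamma_{v_j-v_{j+1}}\Gamma_{v_{j+1}}x=\Gamma_{v_j}x,\qquad
\Gamma_{v_j'-v_{j+1}'}\Gamma_{v_{j+1}'}x'=\Gamma_{v_j'}x',\qquad
\Gamma_{v_j-r_Je_i}x'=\Gamma_{v_j}x .
\end{equation}
Each says that a loop of size $2r_j$ fixes $x$ or $x'$.

Suppose $\theta\notin\mathcal A_{j_0}$, and let $l<J$ be the largest index with $\theta\notin\mathcal A_l$. If \eqref{rel} holds for $l\le j<J$, the paths defining $\Pi_\theta x$ and $\Pi_{\theta'}x'$ meet at the point $\Gamma_{v_l}x=\Gamma_{v_l'}x'$. Their later steps are the same, so $\Pi_\theta x=\Pi_{\theta'}x'$. Note that $\theta\in\mathcal A_{j+1}$ for all of these $j$.

Let $\mathcal O=\{x:g(x)>2,\ g(x')>2\}$. For $x\in\mathcal O$, let $\alpha_j(x)\in[0,1]$ be the conditional probability, given $\mathcal A_{j+1}$, that one of the relations \eqref{rel} fails. Fubini's theorem gives $\int_{\mathcal O}\alpha_j\le C\beta(2r_j)$. Since $\theta'$ has the same distribution as $\theta$, the preceding paragraph shows that on $\mathcal O$,
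\[
|T_Jh(x')-T_Jh(x)|\le Cr_J\Big(2^{j_0}+\sum_{j_0\le j<J}2^j\alpha_j(x)\Big).
\]
If $s=\sum2^j\alpha_j>0$, the terms with $2^j\le s/4$ contribute at most $s/2$. Hence $s/2\le(4/s)^{p-1}\sum2^{jp}\alpha_j$, that is, $s^p\le C\sum2^{jp}\alpha_j$. By \eqref{carleson}, the norm of $s$ in $L^p(\mathcal O)$ is bounded independently of $J$. The set $\mathcal O$ has bounded measure, and outside it one of $G(x)$ and $G(x')$ is zero. Together with $\|G\circ e^{r_JY_i}-G\|_p\le Cr_J$, this proves \eqref{diff}.

\medskip\noindent{\it Step 4: Oscillation.} For $y^*\in\R^k$, let $\pi^*(x)$ be the $t$ component of $\Gamma_{y^*-y}x$. The map $(y,t)\mapsto(y,\pi^*)$ is a diffeomorphism of $\R^n$. Let $\kappa(x,y^*)$ be the probability that either the first relation in \eqref{rel} fails for some $j\ge j_0$, or
\[
\Gamma_{y^*-y-v_{j_0}}\Gamma_{v_{j_0}}x\ne\Gamma_{y^*-y}x .
\]
Outside this event, $\pi^*(\Pi_\theta x)=\pi^*(x)$ for every $J$.

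Let $\eta$ be a nonzero smooth function supported in $[-r_{j_0},r_{j_0}]^k$ with $0\le\eta\le1$. Put $G^*(x)=\eta(y^*-y)G(x)$. Using $y^*-y$ as a variable of integration, we find
\[
\iint G^*\kappa\,dx\,dy^*\le C\|\eta\|_1\sum_{j\ge j_0}\beta(2r_j),\qquad \iint G^*\,dx\,dy^*=\|\eta\|_1\|G\|_1 .
\]
By \eqref{carleson}, we can fix $j_0$ and then $y^*$ so that $\int G^*\kappa<\frac14\int G^*$.

Put $h_N=e^{iN\pi_1^*}$, and let $f_N$ be a weak-star limit in $L^\infty$ of a subsequence of $G^*T_Jh_N$ as $J\to\infty$. Iterating \eqref{diff} along the flow and passing to the limit gives $\|f_N\circ e^{sY_i}-f_N\|_p\le Cs$ for all dyadic rationals $s\in(0,1]$. Thus \eqref{goal} holds. Since $|T_Jh_N-h_N|\le2\kappa$,
\[
\Big|\int f_N\overline{h_N}\,\Big|\ge\frac12\int G^*>0 .
\]
But $h_N\to0$ weak-star by the Riemann--Lebesgue lemma, and the $f_N$ are supported in $K$. Hence $\{f_N\}$ is not precompact in $L^p$. This contradiction completes the proof. \qed

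\medskip
For $p=2$, Christ and Fu \cite{CF} proved a counterpart of Theorem \ref{thin} on the boundaries of smooth pseudoconvex Hartogs domains in $\mathbb C^2$, where Catlin's property (P) plays the role of thinness. Their proof relies on the rotational symmetry. Their analysis of the Aharonov--Bohm effect also explains why the exponent $2$ appears in Step 2: when $p\le2$, holes of small capacity can prevent loops from closing.

Theorems \ref{main} and \ref{thin} characterize the Rellich property for every smooth form when $p>p_n$, and for every $p>1$ when $|\Sigma|=0$. Under \eqref{H} they characterize it for every $p>2$. We have not obtained a necessary and sufficient condition in the remaining cases, which include $p=2$ for general forms with $n\ge3$ and $|\Sigma|>0$. Theorem \ref{sharp} shows that condition (iii) of Theorem \ref{main} does not suffice there.

{\footnotesize
\begin{thebibliography}{FSSC}
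\bibitem[M]{M} P. Matheos, \emph{A Hartogs domain with no analytic discs in the boundary for which the $\bar\partial$-Neumann problem is not compact}, Ph.D. thesis, UCLA, 1997.
\end{thebibliography}

}

\end{document}
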